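\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\am}{\mathfrak{a}}
\newcommand{\Leb}{\mathcal{L}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Blackwell measures]{The threshold for absolute continuity of Blackwell measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Blackwell measure is the stationary law of the filter of a hidden Markov chain. For almost every chain with two hidden states, we compute its dimension and show that it is absolutely continuous exactly when the entropy rate exceeds the contraction rate of the filter. No transversality condition is assumed, and the result covers the whole parameter range of the binary symmetric channel. We obtain the same threshold for any number of hidden states, provided that the cross ratios of the transition matrices are less than $9$.
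\end{abstract}

\maketitle

\section{Introduction and Statements}

Let $d,N\geq2$. By a \emph{model} we mean a tuple $(M_1,\dots,M_N)$ of $d\times d$ matrices with positive entries whose sum is stochastic. It is \emph{invertible} if every $M_a$ is invertible. A model defines a stationary Markov chain $(X_n,Y_n)_{n\in\mathbb Z}$ by
$$
\mathbb P(X_n=j,\ Y_n=a\mid X_{n-1}=i,\ Y_{n-1})=M_a(i,j).
$$
The states $X_n$ are hidden and the symbols $Y_n$ are observed. The main example is a Markov chain with transition matrix $P$, observed through a memoryless channel $q$, for which
\begin{equation}\label{echannel}
M_a(i,j)=P(i,j)\,q(j,a).
\end{equation}

The \emph{filter} is the random probability vector $\mathbb P(X_0=\cdot\mid Y_0,Y_{-1},\dots)$. Its law $\nu$, a measure on the $(d-1)$-dimensional simplex, is the \emph{Blackwell measure}. Blackwell~\cite{Bl} expressed the entropy rate $h$ of the process $(Y_n)$ as an integral against $\nu$, and the question of whether $\nu$ is singular goes back to that paper.

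Each observation updates the filter by a projective contraction. Thus $\nu$ is invariant for an iterated function system (IFS) with place-dependent probabilities and, in general, with overlaps. The mean rate of volume contraction of this system is
\begin{equation}\label{echi}
\chi:=-\mathbb E\log|\det M_{Y_0}|-dh,
\end{equation}
see Lemma~\ref{lsing}. A covering argument shows that $\nu$ is singular if $h<\chi$. The problem is to decide whether the converse holds typically.

The most studied case is the \emph{binary symmetric channel}, where $d=N=2$ and
$$
P=\begin{pmatrix}1-p&p\\p&1-p\end{pmatrix},\qquad
q=\begin{pmatrix}1-\varepsilon&\varepsilon\\ \varepsilon&1-\varepsilon\end{pmatrix},\qquad 0<p,\varepsilon<1.
$$
B\'ar\'any, Pollicott and Simon~\cite{BPS} bounded the dimension of $\nu$ from above and found a region of singularity. B\'ar\'any and Kolossv\'ary~\cite{BK} verified the transversality condition on part of the parameter square. Almost sure absolute continuity holds on the portion of that set where $h>\chi$, by the theorem of B\'ar\'any, Simon, Solomyak and \'Spiewak~\cite{BSSS} on parameter-dependent Gibbs measures. These results leave open the parameters for which transversality is unknown or fails.

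For measures driven by independent symbols, several methods dispense with transversality. Hochman~\cite{H} and Hochman and Solomyak~\cite{HS} computed the dimension of self-similar and Furstenberg measures under exponential separation. Shmerkin~\cite{Sh} and Saglietti, Shmerkin and Solomyak~\cite{SSS} proved typical absolute continuity of self-similar measures. The recent preprint~\cite{Fu} proves absolute continuity of exponentially separated Furstenberg measures above the entropy threshold. These theorems do not cover the Blackwell measure, whose symbols are dependent.

We solve the almost sure problem for two hidden states. Let us say that an invertible model \emph{obeys the entropy threshold} if one of the following holds:
\begin{itemize}
\item $h>\chi$ and $\nu$ is absolutely continuous;
\item $h<\chi$, $\nu$ is singular, and the value of the filter almost surely determines the whole sequence $Y_0,Y_{-1},\dots$.
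\end{itemize}

\begin{theorem}\label{tmain}
Let $d=2$, and consider any one of the following families:
\begin{enumerate}[(i)]
\item all models with $N$ symbols;
\item the models \eqref{echannel} with $P$ varying and $q$ fixed, where the ratios $q(1,a)/q(2,a)$ are pairwise distinct;
\item the binary symmetric channel with $p$ varying and $\varepsilon\neq1/2$ fixed;
\item the binary symmetric channel with $\varepsilon$ varying and $p\neq1/2$ fixed.
\end{enumerate}
Then Lebesgue-almost every model in the family obeys the entropy threshold, and its Blackwell measure is exact dimensional with
$$
\dim_H\nu=\min\left\{1,\frac h\chi\right\}.
$$
\end{theorem}

For the binary symmetric channel this says that, almost everywhere on each of the lines in (iii) and (iv),
$$
\nu\text{ is absolutely continuous}\iff 3h+\log\big(\varepsilon(1-\varepsilon)|1-2p|\big)>0.
$$

For more hidden states we need a bound on the contraction. For a positive matrix $A$ let
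$$
\Gamma(A):=\max_{i,j,k,l}\frac{A(i,j)A(k,l)}{A(i,l)A(k,j)}.
$$

\begin{theorem}\label{thigh}
Let $d,N\geq2$. Lebesgue-almost every model with $\max_a\Gamma(M_a)<9$ obeys the entropy threshold. The same is true of the model \eqref{echannel} for almost every pair $(P,q)$ with $\Gamma(P)<9$.
\end{theorem}

Both alternatives occur on open sets for every $d$ and suitable $N$. Indeed, when $q$ tends to the uniform channel, $h-\chi$ tends to $\log(N|\det P|)$. We do not know whether the bound on $\Gamma$ can be removed for $d\geq3$, and we do not compute the dimension in that case.

The proofs examine two typical observation sequences that give the same value of the filter. If, with positive probability, the two values separate transversally as the parameter moves, then $\nu$ is absolutely continuous. For $d=2$ we show that they cannot almost surely be tangent. Tangent pairs stay close for so long that they would put too much mass on small intervals, contradicting the Ledrappier--Young formula.

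Several ingredients have earlier counterparts. That only some pairs need to be transversal is an idea of Tsujii~\cite{T}. That transversal families of curves force absolute continuity is a principle from geometric measure theory, see De Philippis and Rindler~\cite{DR}. Sorting pairs of curves by the length of their tangency is familiar from work on maximal functions, see Zahl~\cite{Z}.

\subsection*{Structure of the paper}
Section~\ref{sprel} describes the IFS and its dependence on parameters. Section~\ref{sLY} relates entropy and dimension to the overlaps. The main work is in Section~\ref{strans}, where we prove a dichotomy for general analytic families (Theorem~\ref{tdich}). Theorems~\ref{tmain} and~\ref{thigh} are deduced in Section~\ref{sproof}.

\section{Preliminaries}\label{sprel}

Let $\Sigma=\{1,\dots,N\}^{\mathbb N}$, with left shift $\sigma$. For $x=(x_1,x_2,\dots)\in\Sigma$ we write $x|n=x_1\dots x_n$, and $[w]$ denotes the cylinder of a word $w$. Let $\mu$ be the law of $(Y_0,Y_{-1},\dots)$. It is $\sigma$-invariant and ergodic, with entropy $h$. If $\ell$ is the stationary row vector of $\sum_aM_a$, then
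\begin{equation}\label{ecyl}
\mu[w]=\ell M_{w_n}\cdots M_{w_1}\one.
\end{equation}

Put $m=d-1$. Taking logarithms of the coordinates identifies the open simplex with $E=\R^d/\R\one\cong\R^m$. This is a diffeomorphism, so it affects neither dimension nor absolute continuity. In these coordinates the update maps and their probabilities are
$$
f_a(s)_j=\log\sum_ie^{s_i}M_a(i,j),\qquad p_a(s)=\frac{\sum_{i,j}e^{s_i}M_a(i,j)}{\sum_ie^{s_i}}.
$$
Each $f_a$ has bounded image, and it is a diffeomorphism onto its image if $M_a$ is invertible. By Birkhoff's theorem~\cite{Bi}, in the norm $\|s\|=\max_is_i-\min_is_i$ we have
\begin{equation}\label{ebirk}
\|Df_a\|\leq\tanh\left(\tfrac14\log\Gamma(M_a)\right)<1.
\end{equation}
We write $|\cdot|$ for Euclidean norms and $\Leb$ for Lebesgue measure.

Let $f_w=f_{w_1}\circ\dots\circ f_{w_n}$, and let $\pi(x)=\lim_nf_{x|n}(0)$ be the natural projection. By Bayes' rule and martingale convergence, $\pi(x)$ is the filter. Therefore
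\begin{equation}\label{eg}
\nu=\pi_*\mu,\qquad\mu(x_1=a\mid\sigma x)=p_a(\pi(\sigma x)),\qquad h=-\int\log p_{x_1}(\pi(\sigma x))\,d\mu(x).
\end{equation}

An \emph{analytic family} is a real analytic map from an open set $U\subset\R^r$ to the set of models. We indicate the parameter $t\in U$ by a subscript when necessary, and we put
$$
\Delta_{x,y}(t):=\pi_t(x)-\pi_t(y).
$$
The symbols $\nabla$ and $\partial^\alpha$ denote derivatives in $t$, unless stated otherwise.

\begin{lemma}\label{lreg}
Consider an analytic family and a closed ball $B\subset U$. Let $K\subset E$ be a closed ball containing $f_{a,t}(E)$ for all $a$ and all $t\in B$. Then $\pi_t(x)$ is analytic in $t$, and all of its $t$-derivatives are continuous in $(t,x)$. Moreover, there are $C>0$ and $\theta<1$ such that the following hold for $t\in B$, every word $w$ of length $n\geq1$, and all $x,y\in[w]$:
\begin{enumerate}[(i)]
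\item $|\Delta_{x,y}(t)|+|\nabla\Delta_{x,y}(t)|\leq C\theta^n$;
\item $|\nabla\log\mu_t[w]|\leq Cn$.
\end{enumerate}
If the models are invertible throughout $B$, then also
\begin{enumerate}[(i)]\setcounter{enumi}{2}
\item $|\det Df_w(s)|\leq C|\det Df_w(s')|$ for all $s,s'\in K$;
\item $|\Delta_{x,y}(t)|+|\nabla\Delta_{x,y}(t)|\leq Cn\max_K|f_w'|$ when $d=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend the norm to the complexification of $E$ by $\|\zeta\|=\sup_\phi\|\operatorname{Re}(e^{i\phi}\zeta)\|$. Real linear maps keep their operator norms. Fix $t_0\in B$ and let $\Omega$ be the complex $\eta$-neighbourhood of $K$, with $\eta$ small. By \eqref{ebirk} and continuity, for complex $t$ close to $t_0$ the maps $f_{a,t}$ are holomorphic uniform contractions of $\Omega$ into itself. Hence $f_{x|n,t}(s)$ converges to $\pi_t(x)$ exponentially fast, uniformly in $x$, in $s\in\Omega$ and in such $t$. Cauchy's estimates and the compactness of $B$ give the first assertion and (i). They also give a uniform bound on $\nabla f_{w,t}(s)$ for $s\in K$.

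By \eqref{ecyl}, $\mu_t[w]$ is a sum of products of $n+1$ positive factors with bounded logarithmic derivatives. This proves (ii).

For (iii), expand $\log|\det Df_w|$ by the chain rule. The differences between the terms at $s$ and at $s'$ are bounded by a geometric series.

When $d=2$, the same expansion gives $|\nabla\log|f_w'||\leq Cn$ on $K$. Now (iv) follows from the identity
$$
\Delta_{x,y}(t)=\int_{\pi_t(\sigma^ny)}^{\pi_t(\sigma^nx)}f_{w,t}'(s)\,ds
$$
and its derivative in $t$.
\end{proof}

\begin{lemma}\label{lsing}
For every invertible model,
$$
\chi=-\int\log|\det Df_{x_1}(\pi(\sigma x))|\,d\mu(x)>0.
$$
The measure $\nu$ is either absolutely continuous or singular, and it is singular if $h<\chi$.
\end{lemma}

\begin{proof}
In affine coordinates on the simplex, the map $z\mapsto zM_a/(zM_a\one)$ has Jacobian $\det M_a/p_a^d$. Changing coordinates adds a bounded coboundary to the logarithm of the Jacobian. The formula thus follows from \eqref{echi} and \eqref{eg}, and positivity follows from \eqref{ebirk}.

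Let $Z$ be a Lebesgue-null Borel set carrying the singular part of $\nu$. Enlarge it by all of its successive images and preimages under the maps $f_a$. It remains null, and $\pi^{-1}(Z)$ becomes $\sigma$-invariant. By ergodicity, $\nu(Z)\in\{0,1\}$.

Finally, let $0<2\eta<\chi-h$. Consider the words $w$ of length $n$ with
$$
\mu[w]\geq e^{-n(h+\eta)}\quad\text{and}\quad\Leb(f_w(K))\leq e^{-n(\chi-\eta)}.
$$
Their total $\mu$-measure tends to $1$, by the Shannon--McMillan--Breiman theorem, the ergodic theorem and Lemma~\ref{lreg}(iii). The union of the corresponding sets $f_w(K)$ has volume at most $e^{n(h-\chi+2\eta)}\to0$. Hence $\nu$ is not absolutely continuous.
\end{proof}

\section{Ledrappier--Young formula and the ambiguity rate}\label{sLY}

Let $\{\mu^s\}$ be the conditional measures of $\mu$ on the fibres $\pi^{-1}(s)$. Define
$$
\widehat\mu:=\int\mu^s\times\mu^s\,d\nu(s),\qquad
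\am:=H(x_1\mid\pi(x))=-\int\log\mu^{\pi(x)}[x_1]\,d\mu(x).
$$
Following Jurgens and Crutchfield~\cite{JC}, we call $\am$ the \emph{ambiguity rate}. Both marginals of $\widehat\mu$ equal $\mu$, and
\begin{equation}\label{epos}
\am>0\iff\widehat\mu\{(x,y):x_1\neq y_1\}>0.
\end{equation}
The next statement collects the facts that we need about $\am$. Part (ii) is a form of Ruelle's inequality, and part (iii) is due to Feng and Hu.

\begin{theorem}\label{tLY}
For every invertible model,
\begin{enumerate}[(i)]
\item $H(x|n\mid\pi(x))=n\am$, and $-\frac1n\log\mu^{\pi(x)}[x|n]\to\am$ for $\mu$-a.e.\ $x$;
\item $h\leq\am+\chi$;
\item if $d=2$, then $\nu$ is exact dimensional and $\dim_H\nu=(h-\am)/\chi$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By \eqref{eg}, the conditional law of $x|j$ given $\sigma^jx$ depends only on $\pi(\sigma^jx)$. Thus $x|j$ and $\sigma^jx$ are conditionally independent given $\pi(\sigma^jx)$. Since the maps $f_a$ are injective, the pairs $(x|j,\pi(x))$ and $(x|j,\pi(\sigma^jx))$ determine each other. Consequently,
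$$
\mu^{\pi(x)}[x|n]=\prod_{j=0}^{n-1}\mu^{\pi(\sigma^jx)}[x_{j+1}]\quad\text{for $\mu$-a.e.\ }x.
$$
Take logarithms, and then integrate or apply the ergodic theorem.

(ii) Let $\mathcal D_i(s)$ be the dyadic cube of side $2^{-i}$ containing $s$, and fix $n$. The stationary process
$$
V_j=\big(x_{(j-1)n+1}\dots x_{jn},\ \mathcal D_i(\pi(\sigma^{jn}x))\big),\qquad j\geq1,
$$
has entropy rate at least $nh$ and at most $H(V_2\mid V_1)$. Hence
$$
nh\leq H\big(x|n\mid\mathcal D_i(\pi(x))\big)+H\big(\mathcal D_i(\pi(\sigma^nx))\mid x|n,\ \mathcal D_i(\pi(x))\big).
$$
By (i), the first term tends to $n\am$ as $i\to\infty$.

For the second term, let $|w|=n$. On a small cube of side $2^{-i}$ meeting $f_w(K)$, the map $f_w^{-1}$ is affine up to an error $O_n(4^{-i})$. By \eqref{ebirk}, the singular values of its derivative are bounded below independently of $n$. For large $i$, the preimage of the cube therefore meets at most $C\max_K|\det Df_w|^{-1}$ cubes of the same size, where $C$ does not depend on $n$. By Lemmas~\ref{lreg}(iii) and~\ref{lsing}, the second term is at most $n\chi+O(1)$. Divide by $n$ and let $n\to\infty$.

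(iii) Feng and Hu~\cite[Theorem~2.8]{FH} proved that, for a $C^1$ IFS of contracting diffeomorphisms on the line, the projection of any ergodic measure is exact dimensional. Its dimension is
$$
\frac{H(x_1\mid\pi(\sigma x))-H(x_1\mid\pi(x))}{\chi},
$$
where $\chi$ is the Lyapunov exponent. No separation is required. In our case $H(x_1\mid\pi(\sigma x))=h$ by \eqref{eg}.
\end{proof}

\section{Transversal and tangential overlaps}\label{strans}

The following qualitative assumption takes the place of the transversality condition.

\begin{definition}
An analytic family is \emph{separating} if $U$ is connected, no function $t\mapsto\det M_a(t)$ vanishes identically, and $\Delta_{x,y}\not\equiv0$ whenever $x_1\neq y_1$.
\end{definition}

\begin{theorem}\label{tdich}
Consider a separating family with $d=2$. For almost every $t\in U$, either $\am_t=0$ or $\nu_t$ is absolutely continuous.
\end{theorem}

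The theorem rests on two propositions. The first holds for any number of hidden states.

\begin{prop}\label{ptrans}
In any analytic family, the following holds for almost every $t\in U$. If the model at $t$ is invertible and
$$
\widehat\mu_t\{(x,y):\nabla\Delta_{x,y}(t)\text{ has rank }m\}>0,
$$
then $\nu_t$ is absolutely continuous.
\end{prop}

\begin{prop}\label{ptang}
In a separating family with $d=2$, the following holds for almost every $t\in U$. If $\nabla\Delta_{x,y}(t)=0$ for $\widehat\mu_t$-a.e.\ $(x,y)$, then $\am_t=0$.
\end{prop}

We begin with the estimate behind Proposition~\ref{ptrans}. If $\mu_t$ did not depend on $t$, it would follow at once from Fubini's theorem, as in Peres and Solomyak~\cite{PS}. We handle the dependence by integrating by parts between consecutive scales.

\begin{lemma}\label{lcorr}
Let $B\subset U$ be a closed ball, and let $\frac12B$ be the concentric ball of half the radius. Let $u,v$ be words, and let $A_{x,y}(t)$ be the derivative of $\Delta_{x,y}$ with respect to a fixed choice of $m$ coordinates of $t$. Suppose that, for some invertible matrix $T$,
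\begin{equation}\label{enear}
|T^{-1}A_{x,y}(t)-I|\leq\tfrac12\quad\text{for all }(t,x,y)\in B\times[u]\times[v],
\end{equation}
in the Euclidean operator norm. Then
$$
\sup_{j\geq1}\ 2^{jm}\int_{\frac12B}(\mu_t\times\mu_t)\big\{(x,y)\in[u]\times[v]:|\Delta_{x,y}(t)|\leq2^{-j}\big\}\,dt<\infty.
$$
\end{lemma}

\begin{proof}
We may assume that the chosen coordinates are $t_1,\dots,t_m$. By \eqref{enear}, $J_{x,y}:=\det A_{x,y}$ is bounded away from zero and has constant sign. We assume that the sign is positive, the other case being identical.

Choose smooth non-negative functions $\psi$ on $\R^r$ and $\varphi$ on $\R^m$ as follows: $\psi$ is supported in the interior of $B$ and equals $1$ on $\frac12B$, while $\varphi$ has compact support and equals $1$ on the unit ball. Put $\varphi_j(s)=2^{jm}\varphi(2^js)$. It suffices to bound
$$
I_j:=\int\psi(t)\iint_{[u]\times[v]}\varphi_j(\Delta_{x,y}(t))\,J_{x,y}(t)\,d\mu_t(x)\,d\mu_t(y)\,dt.
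$$

Fix an integer $R$ with $\theta^R\leq2^{-m-2}$, and let $n=Rj\geq\max\{|u|,|v|\}$. In both $I_j$ and $I_{j+1}$, replace $x$ and $y$ in the integrand by $(x|n)1^\infty$ and $(y|n)1^\infty$. By Lemma~\ref{lreg}(i), the error is $O(2^{j(m+1)}\theta^n)=O(2^{-j})$. Therefore
\begin{equation}\label{ediff}
I_{j+1}-I_j=\sum_{w,w'}\int\psi(t)\,\mu_t[w]\,\mu_t[w']\,(\varphi_{j+1}-\varphi_j)(\Delta)\,J\,dt+O(2^{-j}).
\end{equation}
Here $w$ and $w'$ run over the extensions of $u$ and $v$ of length $n$, and $\Delta$, $A$, $J$ refer to the pair $(w1^\infty,w'1^\infty)$.

The smooth, compactly supported vector field $G(s)=s\int_1^2\lambda^{m-1}\varphi(\lambda s)\,d\lambda$ satisfies $\dv G=\varphi_1-\varphi_0$. So $\varphi_{j+1}-\varphi_j=\dv G_j$, where $G_j(s)=2^{j(m-1)}G(2^js)$. Piola's identity $\sum_i\partial_{t_i}(\adj A)_{ik}=0$ gives
$$
(\dv G_j)(\Delta)\,J=\sum_{i=1}^m\partial_{t_i}\big((\adj A)\,G_j(\Delta)\big)_i.
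$$
Integrating by parts in \eqref{ediff} and using Lemma~\ref{lreg}(ii), we obtain
\begin{equation}\label{eparts}
|I_{j+1}-I_j|\leq Cn2^{j(m-1)}\int_B\sum_{w,w'}\mu_t[w]\,\mu_t[w']\,\one_{\{|\Delta|\leq C2^{-j}\}}\,dt+C2^{-j}.
\end{equation}

Cover $B$ by $O(n^r)$ cubes $Q$ of side $1/n$. By Lemma~\ref{lreg}(ii), on $Q\cap B$ the weights $\mu_t[w]$ and $\mu_t[w']$ are within a constant factor of their values at one fixed point of $Q\cap B$. By \eqref{enear}, $\Delta$ is uniformly bi-Lipschitz in $(t_1,\dots,t_m)$ on each slice of $B$, so
$$
\Leb\{t\in Q\cap B:|\Delta(t)|\leq C2^{-j}\}\leq C'2^{-jm}n^{m-r}.
$$
Summing over $w,w'$ and then over $Q$, we see that the integral in \eqref{eparts} is $O(n^m2^{-jm})$. Hence $|I_{j+1}-I_j|=O(j^{m+1}2^{-j})$, which is summable.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{ptrans}]
Consider the countably many triples $(B,u,v)$ to which Lemma~\ref{lcorr} applies and in which $B$ has rational centre and radius. Write $\nu_{t,u}=(\pi_t)_*(\mu_t|_{[u]})$. By that lemma and Fatou's lemma, almost every $t$ satisfies
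\begin{equation}\label{eliminf}
\liminf_{j\to\infty}\ 2^{jm}\int\nu_{t,v}\big(B(s,2^{-j})\big)\,d\nu_{t,u}(s)<\infty
\end{equation}
for every such triple with $t\in\frac12B$.

Fix such a $t$ at which the hypotheses of the proposition hold. The derivative $\nabla\Delta$ is jointly continuous. So every pair $(x,y)$ at which it has rank $m$ lies in $[u]\times[v]$ for some triple with $t\in\frac12B$. For one of these triples,
$$
0<\widehat\mu_t([u]\times[v])=\int\mu_t^s[u]\,\mu_t^s[v]\,d\nu_t(s).
$$
The two factors are the densities of $\nu_{t,u}$ and $\nu_{t,v}$ with respect to $\nu_t$. Hence the measure $\omega=\min\{\nu_{t,u},\nu_{t,v}\}$ is non-zero. By \eqref{eliminf} and Fatou's lemma,
$$
\liminf_{\delta\to0}\delta^{-m}\omega(B(s,\delta))<\infty\quad\text{for $\omega$-a.e.\ }s.
$$
This implies that $\omega$ is absolutely continuous, see \cite[Theorem~2.12]{M}. Thus $\nu_t$ is not singular, and Lemma~\ref{lsing} completes the proof.
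\end{proof}

We now turn to Proposition~\ref{ptang}. Assume that $d=2$ and that the family is separating. Fix a closed ball $B$ whose double $2B$ lies in $U$ and contains only invertible models. Countably many such balls cover almost all of $U$, so it is enough to work in $B$.

If $x_1\neq y_1$, then at each point of $B$ the analytic function $\Delta_{x,y}$ has a non-zero derivative of some order. By compactness, as in \cite[Section~5]{H}, there are $k\geq2$ and $c>0$ such that
\begin{equation}\label{eorder}
\max_{|\alpha|\leq k}|\partial^\alpha\Delta_{x,y}(t)|\geq c\quad\text{whenever $t\in B$ and $x_1\neq y_1$.}
\end{equation}

Fix $\beta>0$ and $\gamma\in\R$. Choose an integer $R\geq1$ with $\theta^R<e^{-\beta}$, where $\theta$ comes from Lemma~\ref{lreg} applied to $2B$. For $n\geq1$ put $\delta=e^{-\beta n}$. For words $u,w$ of length $Rn$, write $\Delta_{u,w}=\Delta_{u1^\infty,w1^\infty}$. We say that the pair $(u,w)$ is \emph{tangent} at $t$ if
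$$
u_1\neq w_1,\qquad|\Delta_{u,w}(t)|\leq\delta,\qquad|\nabla\Delta_{u,w}(t)|\leq\delta.
$$
We say that $u$ is \emph{light} at $t$ if
$$
\sum_{w:\ |\Delta_{u,w}(t)|\leq n\delta}\mu_t[w]\leq\delta^\gamma.
$$
Let $S_n(t)$ be the sum of $\mu_t[u]\mu_t[w]$ over the pairs $(u,w)$ that are tangent at $t$ and for which $u$ is light at $t$. Clearly $S_n\leq\delta^\gamma$. On average, this can be improved by a fixed power of $\delta$.

\begin{lemma}\label{lgain}
There is a constant $C$ such that, for all large $n$,
$$
\int_BS_n(t)\,dt\leq Cn\,\delta^{\gamma+1/k^2}.
$$
\end{lemma}

\begin{proof}
Suppose that $(u,w)$ is tangent at $t\in B$, and write $\Delta=\Delta_{u,w}$. Define the \emph{length} $\rho$ of this tangency as the largest integer power of $2$ such that
$$
\rho^{|\alpha|}|\partial^\alpha\Delta(t)|\leq\delta\quad\text{for all }2\leq|\alpha|\leq k.
$$
Once $\delta<c$, the maximum in \eqref{eorder} is attained at some $|\alpha|\geq2$. Since the derivatives of order at most $k$ are uniformly bounded,
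\begin{equation}\label{erho}
C^{-1}\delta^{1/2}\leq\rho\leq C\delta^{1/k}.
\end{equation}
In particular, only $O(n)$ lengths occur.

Let $Q$ be the dyadic cube of side $\rho$ containing $t$. For $\xi\in[-1,1]^r$ we have $t+\rho\xi\in2B$, and Taylor's formula gives
$$
\delta^{-1}\Delta(t+\rho\xi)=F(\xi)+F_1(\xi),\qquad|F_1|+|\nabla_\xi F_1|\leq C\rho^{k+1}/\delta\leq C\delta^{1/k}.
$$
Here $F$ is a polynomial of degree at most $k$, with coefficients of modulus at most $1$. By the maximality of $\rho$, one of its coefficients of degree at least $2$ has modulus at least $2^{-k}/k!$. We draw two conclusions:
\begin{gather}
|\Delta|\leq C\delta\quad\text{throughout }Q,\label{estay}\\
\Leb\{t'\in Q:|\nabla\Delta(t')|\leq\delta\}\leq C\delta^{1/k^2}\Leb(Q).\label{erare}
\end{gather}
The first is immediate. For the second, note that $|\nabla\Delta(t+\rho\xi)|\leq\delta$ implies $|\nabla_\xi F(\xi)|\leq\rho+C\delta^{1/k}\leq C'\delta^{1/k}$. Some component of $\nabla_\xi F$ has a coefficient bounded away from zero, so its supremum on $[-1,1]^r$ is bounded away from zero too. Now apply the Remez-type inequality of Brudnyi and Ganzburg~\cite{BG}: a non-zero polynomial $g$ of degree at most $k$ satisfies
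$$
\Leb\Big\{\xi\in[-1,1]^r:|g(\xi)|\leq\eta\sup_{[-1,1]^r}|g|\Big\}\leq C_{k,r}\,\eta^{1/k}.
$$

Now fix a length $\rho$, a dyadic cube $Q$ of side $\rho$ meeting $B$, and a word $u$. Let $W$ be the set of words $w$ with the following property: at some $t\in Q\cap B$, the word $u$ is light and $(u,w)$ has a tangency of length $\rho$. If $W\neq\emptyset$, choose one point $t_*\in Q$ at which $u$ is light. By \eqref{estay}, for large $n$ \emph{every} $w\in W$ satisfies $|\Delta_{u,w}(t_*)|\leq n\delta$. Hence
$$
\sum_{w\in W}\mu_{t_*}[w]\leq\delta^\gamma.
$$
By Lemma~\ref{lreg}(ii) and \eqref{erho}, the weight of a word of length $Rn$ varies by at most a constant factor on $Q$. By \eqref{erare}, the contribution of $(\rho,Q,u)$ to the integral is therefore at most
$$
C\mu_{t_Q}[u]\,\delta^{\gamma+1/k^2}\Leb(Q),
$$
where $t_Q$ is the centre of $Q$. Sum over $u$, then over $Q$, and finally over $\rho$.
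\end{proof}

\begin{proof}[Proof of Proposition~\ref{ptang}]
Put $\kappa=1/(2k^2)$, and note that it does not depend on $\beta$ or $\gamma$. By Lemma~\ref{lgain} and the Borel--Cantelli lemma, almost every $t\in B$ has the following property: for all rational $\beta>0$ and $\gamma$,
\begin{equation}\label{eupper}
S_n(t)\leq e^{-\beta(\gamma+\kappa)n}\quad\text{for all large }n.
\end{equation}
Fix such a $t$ and drop it from the notation. Suppose, for a contradiction, that $\nabla\Delta_{x,y}=0$ for $\widehat\mu$-a.e.\ $(x,y)$ and that $\am>0$.

Let $D=(h-\am)/\chi$. Take $\eta>0$ and rationals $0<\beta<\chi$ and $\gamma<D$. For $\mu$-a.e.\ $x$ and all large $n$, we have:
\begin{enumerate}[(a)]
\item $\mu[x|n]\geq e^{-n(h-\am+\eta)}\mu^{\pi(x)}[x|n]$;
\item $|\Delta_{x,x'}|+|\nabla\Delta_{x,x'}|\leq\delta/2$ for all $x'\in[x|n]$;
\item the word $x|Rn$ is light.
\end{enumerate}
Indeed, (a) follows from the Shannon--McMillan--Breiman theorem and Theorem~\ref{tLY}(i). Statement (b) follows from Lemma~\ref{lreg}(iii) and (iv) and the ergodic theorem, since $\beta<\chi$. For (c), Lemma~\ref{lreg}(i) and the choice of $R$ show that the sum defining lightness is at most $\nu(B(\pi(x),(n+1)\delta))$. By Theorem~\ref{tLY}(iii), this equals $\delta^{D+o(1)}$.

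Let $G$ be the set of $x$ for which (a)--(c) hold for all $n\geq n_0$. By \eqref{epos}, we can choose $n_0$ so large that
$$
c_0:=\widehat\mu\{(x,y)\in G\times G:x_1\neq y_1\}>0.
$$
Let $n\geq n_0$ and $x\in G$, and put
$$
G_x:=\{y\in G:y_1\neq x_1,\ \Delta_{x,y}=0,\ \nabla\Delta_{x,y}=0\}.
$$
Our assumption gives $\int_G\mu^{\pi(x)}(G_x)\,d\mu(x)=c_0$.

Let $y\in G_x$, and let $w$ be any extension of $y|n$ of length $Rn$. Applying (b) to both $x$ and $y$, we see that the pair $(x|Rn,w)$ is tangent. Applying (a) to $y$ and using $\pi(y)=\pi(x)$, we get
$$
\mu\Big(\bigcup_{y\in G_x}[y|n]\Big)\geq e^{-n(h-\am+\eta)}\mu^{\pi(x)}(G_x).
$$
Integrating over $x\in G$ and using (c), we conclude that
$$
S_n\geq c_0\,e^{-n(h-\am+\eta)}.
$$
Together with \eqref{eupper}, this gives $\beta(\gamma+\kappa)\leq h-\am+\eta=\chi D+\eta$. Letting $\eta\to0$, $\beta\to\chi$ and $\gamma\to D$, we obtain $\chi\kappa\leq0$, which is false.
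\end{proof}

\begin{proof}[Proof of Theorem~\ref{tdich}]
For almost every $t$ the model is invertible and both propositions apply. If $\am_t>0$, then by Proposition~\ref{ptang} we have $\nabla\Delta_{x,y}(t)\neq0$ on a set of positive $\widehat\mu_t$-measure. Since $m=1$, Proposition~\ref{ptrans} shows that $\nu_t$ is absolutely continuous.
\end{proof}

\section{Proofs of Theorems~\ref{tmain} and~\ref{thigh}}\label{sproof}

We first show that the dichotomy gives the threshold, and that the critical case can be ignored.

\begin{lemma}\label{lconc}
Suppose that a model is invertible, that $h\neq\chi$, and that either $\am=0$ or $\nu$ is absolutely continuous. Then the model obeys the entropy threshold. If $d=2$, then $\nu$ is exact dimensional with dimension $\min\{1,h/\chi\}$.
\end{lemma}

\begin{proof}
If $h>\chi$, then $\am>0$ by Theorem~\ref{tLY}(ii), so $\nu$ is absolutely continuous. If $h<\chi$, then $\nu$ is singular by Lemma~\ref{lsing}, so $\am=0$. By Theorem~\ref{tLY}(i), every word $x|n$ is then almost surely a function of $\pi(x)$. For $d=2$, the dimension is $1$ in the first case, and it is $h/\chi$ in the second by Theorem~\ref{tLY}(iii).
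\end{proof}

\begin{lemma}\label{lcrit}
Almost every model is invertible and has $h\neq\chi$ in each of the following: the family of all models, the family of all models \eqref{echannel}, and the families of Theorem~\ref{tmain}.
\end{lemma}

\begin{proof}
Each parameter space is connected, and on it each $\det M_a$ is a non-zero polynomial. Han and Marcus~\cite{HM} proved that the entropy rate of a function of a Markov chain with positive transition matrix is analytic in that matrix. We apply this to the chain $(X_n,Y_n)$. It follows that
$$
h-\chi=(d+1)h+\sum_a\mu[a]\log|\det M_a|
$$
is analytic on each component of the set of invertible models.

It remains to see that this function is not identically zero on a component. Since $h\leq\log N$, it tends to $-\infty$ on approaching a non-invertible model. In all the families except (iv), every component has such a model on its boundary. In family (iv) there is just one component, and the function tends to $-\infty$ as $\varepsilon\to0$.
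\end{proof}

\begin{proof}[Proof of Theorem~\ref{tmain}]
By Theorem~\ref{tdich} and Lemmas~\ref{lconc} and~\ref{lcrit}, we only have to check that each family is separating. It is enough to find one parameter at which the sets $f_a(E)$ are pairwise disjoint. For a model of the form \eqref{echannel}, in the coordinate $s=s_1-s_2$, we have
$$
f_a(s)=\Phi(s)+\log\frac{q(1,a)}{q(2,a)},\qquad\Phi(s)=\log\frac{e^sP(1,1)+P(2,1)}{e^sP(1,2)+P(2,2)}.
$$
Each of the families (i)--(iii) contains such a model in which $P$ has equal rows and the ratios $q(1,a)/q(2,a)$ are distinct. For that model the maps $f_a$ are distinct constants. In family (iv), the bounded function $\Phi$ is fixed and the translations are $\pm\log((1-\varepsilon)/\varepsilon)$. So the two images are disjoint when $\varepsilon$ is small.
\end{proof}

For Theorem~\ref{thigh} we perturb the matrices in such a way that the projective maps are translated. Perturbations with this property were used for $2\times2$ matrices by B\'ar\'any and Rams~\cite{BR}. The final norm estimate is that of Solomyak~\cite{So}.

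\begin{proof}[Proof of Theorem~\ref{thigh}]
Let $U$ be the open set of all tuples $(A_1,\dots,A_N)$ of positive matrices with $\max_a\Gamma(A_a)<9$, with no condition on their sum. Let $\lambda$ be the Perron eigenvalue of $\sum_aA_a$. Let $Z$ be the diagonal matrix formed from the corresponding right eigenvector, normalised to have first entry $1$. Then
\begin{equation}\label{enorm}
M_a=\lambda^{-1}Z^{-1}A_aZ
\end{equation}
defines an analytic family of models on $U$, and $\Gamma(M_a)=\Gamma(A_a)$. The maps on $E$ defined by the $M_a$ are conjugate, by one common translation, to those defined by the $A_a$. We may therefore compute $\Delta_{x,y}$ from the latter maps, which we now denote by $f_a$.

Fix a point of $U$. Replacing $A_a$ by $A_a\diag(e^v)$ replaces $f_a$ by $f_a+v$. The derivative of $\Delta_{x,y}$ in these directions is the linear map of $E$ given by
$$
L_a=\sum_{n\geq1}\big(\one_{\{x_n=a\}}T_n(x)-\one_{\{y_n=a\}}T_n(y)\big),
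$$
where $T_1=I$ and $T_{n+1}(x)=Df_{x|n}(\pi(\sigma^nx))$. Since $\tanh(\frac14\log9)=\frac12$, the bound \eqref{ebirk} gives $\|T_n\|\leq\tau^{n-1}$ for some $\tau<1/2$. If $x_1=a\neq b=y_1$, then
$$
\|L_a-I\|+\|L_b+I\|\leq2\sum_{n\geq2}\tau^{n-1}<2.
$$
So at least one of $L_a$ and $L_b$ is invertible. Thus $\nabla\Delta_{x,y}$ has rank $m$ whenever $x_1\neq y_1$. By \eqref{epos} and Proposition~\ref{ptrans}, at almost every point of $U$ either $\am=0$ or $\nu$ is absolutely continuous.

The map \eqref{enorm} is an analytic retraction of $U$ onto the manifold of models with $\max_a\Gamma(M_a)<9$. In particular, it is a submersion near that manifold. By Fubini's theorem, a set of models whose preimage is null is itself null. Lemmas~\ref{lconc} and~\ref{lcrit} now give the first assertion.

For the second assertion, let $U$ be the set of pairs $(P,q)$ of positive matrices, not necessarily stochastic, with $\Gamma(P)<9$. Put $A_a(i,j)=P(i,j)q(j,a)$. The perturbations used above stay within this family. If $S=\diag\big(\sum_aq(j,a)\big)_j$, then \eqref{enorm} is the model \eqref{echannel} of the stochastic pair
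$$
\big(\lambda^{-1}Z^{-1}PSZ,\ S^{-1}q\big).
$$
This again defines an analytic retraction, and the same argument applies.
\end{proof}

\end{document}
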